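\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,float}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
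\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RePart}{Re}

\title{Optimal Quantum Eigenvalue Transformation on the\\Numerical Range via Bounded Scalar Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, for every target function $f$, the query complexity of quantum eigenvalue transformation (QET) of non-normal matrices whose numerical range lies in a convex body $K$ inside the open unit disk. Let $Q_K(f;\alpha,\eps)$ be the number of queries needed to block-encode $f(A)$ with normalization $\alpha$ and error $\eps$. Let $D_K(f;\alpha,\eps)$ be the least degree of a scalar polynomial in $z,\bar z$ that is bounded by $\alpha$ on the unit disk and is $\eps$-close to $f$ on $K$. For $\alpha\geq3\norm f_K$ and $0<\gamma,\eta\leq1/2$ we prove
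\[
D_K(f;\alpha,\eta\alpha)\leq Q_K(f;\alpha,\eta\alpha),
\qquad
Q_K(f;\alpha,C\eta^{1-\gamma}\alpha)\leq C_{K,\gamma}\,D_K(f;\alpha,\eta\alpha).
\]
Up to constant factors in the number of queries and in the number of correct digits, non-normal matrices are therefore no harder than scalars.

For degree-$d$ polynomials at normalization $3\norm p_K$, the worst-case complexity is $\Theta(M_d(K)\log(1/\eps))$, where $M_d(K)$ is the Markov factor of $K$. This factor is $\Theta(d)$ for smooth $K$ and $\Theta(d^{2-\omega/\pi})$ for a polygon with smallest angle $\omega$. The normalization can be exponentially smaller than that of the Weyl LCHM algorithm of Wang, Liang, Chen, and Liu. The query count improves the $\widetilde\cO(d^2)$ cost of their numerical-radius rescaling, and the $\cO(d^2\log(1/\eps))$ cost of a recent norm-tight block encoding. We also obtain tight bounds for matrix powers, upwind transport, and fractional dynamics.
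\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Matrix functions and the cost of normalization}

A quantum algorithm for a matrix function receives a unitary that contains a contraction $A$ as a block, and builds a unitary that contains $f(A)/\alpha$. Its cost has two parts. One is the number of oracle calls in a single run. The other is the normalization $\alpha$, which sets the number of runs needed to prepare $f(A)\ket\psi$. For Hermitian $A$, both are governed by a scalar problem. Quantum singular value transformation (QSVT) implements a bounded polynomial with a number of calls proportional to its degree~\cite{GSLW}, and the polynomial method~\cite{Beals} gives the converse. Montanaro and Shao proved a related statement for sparse access~\cite{MS}.

For non-normal $A$, a natural replacement for a spectral interval is a convex set $K$ that contains the numerical range $W(A)=\{\ip x{Ax}:\norm x=1\}$. The norm of $f(A)$ is then at most a universal constant times the supremum of $\abs f$ on $K$~\cite{CP,Jin,LS}. Existing algorithms use this information to different degrees.

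The first group works on the whole unit disk. Regular block encodings~\cite{GLS} and the Weyl linear combination of Hermitian matrices (LCHM) of Wang, Liang, Chen, and Liu~\cite{WLCL} implement a degree-$d$ polynomial exactly with $\cO(d)$ calls. Their normalization is the supremum on the disk, which can exceed the supremum on $K$ exponentially in $d$. When $K$ is a smaller centered disk, the rescaling in~\cite[Appendix~A]{WLCL} removes this loss, at the price of $\widetilde\cO(d^2)$ calls.

The second group takes linear combinations of Hamiltonian simulations (LCHS). It began with the exponential~\cite{ALL,LowSomma}. Ni and Ying extended it to analytic functions, with normalization and error measured in a Wiener norm~\cite{NY}.

The third group inverts resolvents or generating functions~\cite{Takahira,JiangAn,QEP}. Dalzell and Su reduced the normalization of a contour integral for spectral projectors by two-sided block preconditioning~\cite{DS}. Most recently, Wang, Zhuang, Dou, Chen, Wu, and Guo block-encoded any degree-$d$ polynomial with normalization four times its supremum on $K$, using $\cO(d^2\log(1/\eps)/\diam K)$ calls~\cite{NT}. They proved that $d^2$ is necessary when $K$ is a segment, and left classes with linear query cost to future work.

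These results do not say what a given function costs on a given set $K$, or whether non-normality itself has a price. We answer both questions by reducing the matrix problem to a scalar one.

\subsection{Scalar and holomorphic formulations}

Throughout, $\cD$ is the closed unit disk and $K\subset\cD$ is nonempty, compact, and convex. We write $K_t=K+t\cD$ and $\norm f_E=\sup_E\abs f$. The algebra $\cA(K)$ is the uniform closure of the polynomials in $z$ on $K$. The theorem of Crouzeix and Palencia~\cite{CP} defines $f(A)$ for $f\in\cA(K)$ and gives
\begin{equation}\label{eq:CP}
\norm{f(A)}\leq(1+\sqrt2)\norm f_K\qquad\text{whenever }W(A)\subset K.
\end{equation}
We call $K$ \emph{$\rho$-regular} if $z_\circ+\rho\cD\subset K$ for some $z_\circ$, and $K_{2\rho}\subset\cD$. Every convex body in the open unit disk is $\rho$-regular for some $\rho>0$. No smoothness is required. The symbols $C,C_1$, and the constants in $\cO$, $\Omega$, $\Theta$, are absolute unless a subscript says otherwise.

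\begin{definition}[Query complexity and bounded degree]
An oracle for $A$ is a unitary $U$ with $(\bra{0^a}\otimes\Id)U(\ket{0^a}\otimes\Id)=A$, where $a\geq1$. A circuit alternates $U$-independent unitaries with controlled calls to $U$ or $U^\dagger$. Its success block $Y$ is the block in which all ancillas are zero.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.1em]
\item $Q_K(f;\alpha,\eps)$ is the least number of calls with which, for every matrix size and every $a$, some circuit achieves $\norm{\alpha Y-f(A)}\leq\eps$ for all oracles with $W(A)\subset K$.
\item $D_K(f;\alpha,\eps)$ is the least total degree of a polynomial $q\in\C[x,y]$, viewed as a function of $z=x+\ii y$, with $\norm q_{\cD}\leq\alpha$ and $\norm{q-f}_K\leq\eps$.
\end{enumerate}
\end{definition}

The polynomial $q$ need not be holomorphic, so $q(A)$ has no canonical meaning. Our main analytic step replaces $q$ by a holomorphic function on a neighborhood of $K$.

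\begin{theorem}[Informal holomorphic extension; Theorem~\ref{thm:extension}]
Let $K$ be $\rho$-regular. Suppose $q$ has degree $d\geq\log(1/\eta)$, is bounded by one on $\cD$, and is $\eta$-close to some $f\in\cA(K)$ on $K$. Then $q$ is $C\eta^{1-\gamma}$-close to a holomorphic function on $K_\delta$, where
\[
\delta=\Theta_{\rho,\gamma}\!\left(\frac{\log(1/\eta)}{d}\right).
\]
\end{theorem}

The width $\delta$ gains a factor $\log(1/\eta)$ over the Bernstein scale $1/d$. This gain cancels the precision cost of the algorithm below.

\subsection{Query-optimal algorithms on the numerical range}

\begin{theorem}[Informal implementation; Theorem~\ref{thm:algorithm}]
If $g$ is holomorphic and bounded by $\cO(\alpha)$ on $K_\delta$, and $\alpha\geq3\norm g_K$, then
\[
Q_K(g;\alpha,\eta\alpha)=\cO\!\left(\delta^{-1}\log(1/\eta)\right).
\]
The constant does not depend on $K$.
\end{theorem}

Combining the two statements gives the main result.

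\begin{theorem}[Informal scalar--matrix equivalence; Theorems~\ref{thm:main} and~\ref{thm:disk}]
Let $K$ be $\rho$-regular, $f\in\cA(K)$, and $\alpha\geq3\norm f_K$. Then $D_K\leq Q_K$, and
\[
Q_K(f;\alpha,C\eta^{1-\gamma}\alpha)=\cO_{\rho,\gamma}\bigl(D_K(f;\alpha,\eta\alpha)\bigr).
\]
When $K$ is a centered disk, one may take $\gamma=0$ after tripling the normalization.
\end{theorem}

For polynomials, the relevant geometric quantity is the Markov factor
\begin{equation}
M_d(K)=\max\{\norm{p'}_K:\ p\in\C[z],\ \deg p\leq d,\ \norm p_K\leq1\}.
\end{equation}

\begin{theorem}[Informal polynomial complexity; Theorem~\ref{thm:poly}]
Let $\deg p\leq d$ and $\norm p_K\leq1$. Then $p(A)/3$ can be block-encoded with $\cO(M_d(K)\log(1/\eps))$ calls, and this is optimal for every $\rho$-regular $K$. If $\norm{p(A)\ket\psi}\geq\zeta$, the normalized output can be prepared to constant error with $\cO(M_d(K)/\zeta)$ calls, and this is optimal for every $K\subset\cD$ with nonempty interior.
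\end{theorem}

Since $M_d(\cD)=d$, the last statement contains the state-preparation bound $\cO(d\norm p_{\cD}/\zeta)$ of~\cite{WLCL}, at constant error, as the case $K=\cD$.

\subsection{Summary of examples}

Table~\ref{tab:examples} lists the resulting complexities at constant normalization. Each entry in the last column is an upper bound together with a lower bound that holds for all circuits.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}
\hline
Target & Enclosure $K$ & Bound in~\cite{NT} & This work\\
\hline
Degree-$d$ polynomials & smooth body & $\cO(d^2\ell)$ & $\Theta(d\ell)$\\
\hline
Degree-$d$ polynomials & polygon, least angle $\omega$ & $\cO(d^2\ell)$ & $\Theta(d^{2-\omega/\pi}\ell)$\\
\hline
Power $(A/s)^d$ & $s\cD$, $s<1$ & $\cO(d^2\ell)$ & $\Theta(d\ell)$\\
\hline
Transport $(\Id-2A)^d$ & $\abs{z-1/2}\leq1/2$ & $\cO(d^2\ell)$ & $\Theta(d\ell)$\\
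\hline
$E_\vartheta(-tA)$, $0<\vartheta<1$ & right half-disk & $\cO(\min\{t\ell^{2-\vartheta},t^{1/\vartheta}\ell\})$ & $\Theta(t\ell)$\\
\hline
\end{tabular}
\caption{Oracle calls per block encoding, with $\ell=\log(1/\eps)$, for large $d$ or $t$ and small $\eps$. The first two rows are worst cases over $\norm p_K\leq1$, for a fixed $K$ in the open unit disk.}
\label{tab:examples}
\end{table}

\subsection{Contributions and relation to earlier methods}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.1em]
\item We show that bounded scalar degree characterizes the query complexity of QET for every $f\in\cA(K)$, including functions with singularities on $\partial K$. The extension theorem is the main new ingredient.
\item We replace the shape-independent bound $d^2/\diam K$ by the Markov factor. The latter is never larger by more than a factor of four, and can be quadratically smaller.
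\item We prove that the product $M_d(K)\log(1/\eps)$ is necessary for block encoding, and that the product $M_d(K)/\zeta$ is necessary for state preparation.
\item For powers under a numerical-radius bound, we determine the tradeoff between normalization, precision, and queries.
\end{enumerate}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Method & Enclosure & Normalization & Oracle calls\\
\hline
Weyl LCHM~\cite{WLCL}, regular encoding~\cite{GLS} & $\cD$ & $\Theta(\norm p_{\cD})$ & $\cO(d)$\\
\hline
Rescaled Weyl LCHM~\cite{WLCL} & $s\cD$ & $\cO(\norm p_K)$ & $\widetilde\cO(d^2/s)$\\
\hline
Norm-tight inversion~\cite{NT} & convex & $4\norm p_K$ & $\cO(d^2\ell/\diam K)$\\
\hline
This work & convex & $3\norm p_K$ & $\cO(M_d(K)\,\ell)$\\
\hline
\end{tabular}
\caption{Block encodings of a degree-$d$ polynomial, with $\ell$ the logarithm of the inverse relative error. The first row is exact.}
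\end{table}

The circuit itself builds on the two-sided preconditioning of~\cite{DS}, which extends the block preconditioning of~\cite{LowSuQLSA}. The use of one inversion together with a collective resolvent estimate also appears in~\cite{NT}.

Section~\ref{sec:resolvent} derives the resolvent quadrature, and Section~\ref{sec:extension} proves the extension theorem. Section~\ref{sec:algorithm} gives the circuit and the optimality results. Examples, comparisons, and limitations follow in Sections~\ref{sec:examples}--\ref{sec:conclusion}. The appendices contain the univariate estimates and the proof for disks.

\section{Resolvent formula: a square-summable quadrature}\label{sec:resolvent}

Let $W(A)\subset K$ and $R_\sigma=(\sigma\Id-A)^{-1}$. Recall that $\norm{R_\sigma}\leq1/\dist(\sigma,K)$.

\subsection{An energy estimate on parallel curves}

The pointwise bound gives $\cO(t^{-2})$ for the squared resolvent on $\partial K_t$. Positivity of the double-layer kernel, an idea due to Delyon and Delyon~\cite{DD}, saves one power of $t$ on average.

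\begin{lemma}[Resolvent energy]\label{lem:energy}
For every $t>0$ and every vector $x$,
\[
\int_{\partial K_t}\norm{R_\sigma x}^2\abs{\mathrm d\sigma}\leq\frac{2\pi}t\norm x^2,
\qquad
\int_{\partial K_t}\norm{R_\sigma^\dagger x}^2\abs{\mathrm d\sigma}\leq\frac{2\pi}t\norm x^2.
\]
\end{lemma}

\begin{proof}
The curve $\partial K_t$ is convex and $C^1$. Its outward unit normal $\mathsf n$ at $\sigma$ satisfies $\RePart(\bar{\mathsf n}(\sigma-z))\geq t$ for all $z\in K$. For either $y=R_\sigma x$ or $y=R_\sigma^\dagger x$, we have $\ip y{(\sigma\Id-A)y}=\overline{\ip x{R_\sigma x}}$. Hence
\[
t\norm y^2\leq\RePart\bigl(\bar{\mathsf n}\ip y{(\sigma\Id-A)y}\bigr)=\RePart\bigl(\mathsf n\ip x{R_\sigma x}\bigr).
\]
Since $\mathrm d\sigma=\ii\mathsf n\abs{\mathrm d\sigma}$, Cauchy's formula gives $\int\mathsf nR_\sigma\abs{\mathrm d\sigma}=2\pi\Id$. Integration completes the proof.
\end{proof}

\subsection{Discretization and block structure}

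For a vector $b\in\C^N$, we also write $b$ for the operator $b\otimes\Id$.

\begin{proposition}[Quadrature as a compressed inverse]\label{prop:quadrature}
Let $0<\delta\leq1$ and $\kappa=4/\delta$. Let $g$ be holomorphic near $K_\delta$, with $\norm g_{K_\delta}\leq B$. For every integer $m\geq1$ there are $N=\cO(m/\delta)$ nodes $\sigma_k\in\frac32\cD$ and vectors $b,c\in\C^N$, all independent of $A$, such that
\[
Z=\sum_k\ket k\bra k\otimes(\sigma_k\Id-A),\qquad F=c^\dagger Z^{-1}b
\]
satisfy
\begin{equation}\label{eq:three}
\norm{BF-g(A)}\leq\frac{16B}\delta16^{-m},\qquad
\norm{Z^{-1}}\leq\kappa,\qquad
\norm{Z^{-1}b},\ \norm{c^\dagger Z^{-1}}\leq\sqrt\kappa.
\end{equation}
\end{proposition}

\begin{proof}
The curve $\Gamma=\partial K_{\delta/2}$ has length at most $3\pi$. Cut it into $\cO(1/\delta)$ arcs of equal length $h\leq\delta/16$, and replace each arc by its chord. Within distance $\delta/4$ of $\Gamma$, the function $g(\sigma)R_\sigma$ is holomorphic, $\norm{R_\sigma}\leq\kappa$, and $\abs g\leq B$. Thus $g(A)$ is the Cauchy integral over the resulting polygon.

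Apply the $m$-point Gauss--Legendre rule on each chord. Call the nodes $\sigma_k$, and absorb the factor $1/(2\pi\ii)$ into the weights $w_k$. The moduli of the weights on one chord sum to at most $h/(2\pi)$, so $\sum_k\abs{w_k}\leq3/2$.

The disk of radius $\delta/8$ about the midpoint of a chord stays within $\delta/4$ of $\Gamma$, and the chord lies in the concentric disk of radius $\delta/32$. On the chord, the Taylor polynomial of degree $2m-1$ therefore approximates the integrand within $\frac43\kappa B16^{-m}$. The rule is exact on this polynomial, so
\[
\Bigl\lVert\sum_kw_kg(\sigma_k)R_{\sigma_k}-g(A)\Bigr\rVert\leq2\cdot\frac32\cdot\frac43\kappa B16^{-m}=\frac{16B}\delta16^{-m}.
\]
Set $b_k=\sqrt{\abs{w_k}}$ and $\bar c_k=w_kg(\sigma_k)/(Bb_k)$. The sum above is then $BF$, and $\abs{c_k}\leq b_k$.

If $\sigma_k$ lies on a chord and $\sigma$ lies on the corresponding arc, then $\abs{\sigma-\sigma_k}\leq h$. The resolvent identity gives $\norm{R_{\sigma_k}x}\leq(1+h\kappa)\norm{R_\sigma x}\leq\frac54\norm{R_\sigma x}$. Averaging over each arc and using Lemma~\ref{lem:energy}, we get
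\[
\norm{Z^{-1}bx}^2=\sum_k\abs{w_k}\norm{R_{\sigma_k}x}^2
\leq\frac{25}{16}\cdot\frac1{2\pi}\cdot\frac{4\pi}\delta\norm x^2\leq\kappa\norm x^2.
\]
The same calculation with adjoints bounds $c^\dagger Z^{-1}$.
\end{proof}

\section{Holomorphic extension: from bounded polynomials to a neighborhood}\label{sec:extension}

This section is purely scalar. We first show that $\bar\partial q$ is small slightly beyond $K$, and then remove it by solving a $\bar\partial$-equation. Relating polynomial approximation to the size of $\bar\partial$ is in the spirit of Dyn'kin's pseudoanalytic extension~\cite{Dynkin}.

\subsection{Propagation of approximate holomorphy}

The proof uses the following fact, Lemma~\ref{lem:uni}(d). On an interval of length about $n/d$, a bounded polynomial of degree $d$ agrees with a polynomial of degree $n$ up to error $\ee^{-2n}$.

\begin{lemma}[Small $\bar\partial$-derivative beyond $K$]\label{lem:almost}
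Let $K$ be $\rho$-regular, $0<\gamma,\eta\leq1/2$, and $d\geq n:=\lceil\log(1/\eta)\rceil$. Let $q\in\C[x,y]$ have degree at most $d$, with $\norm q_{\cD}\leq1$ and $\norm{q-f}_K\leq\eta$ for some $f\in\cA(K)$. Then
\[
\norm{\bar\partial q}_{K_h}\leq\frac6{\gamma h}\,\eta^{1-\gamma},
\qquad h=\frac{\gamma^2\rho^2n}{6400\,d}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a global bound.} Define
\[
\Psi_z(r)=\frac1{2\pi}\int_0^{2\pi}q(z+r\ee^{\ii\theta})\,\ee^{\ii\theta}\dd\theta.
\]
This is a polynomial of degree at most $d$ in the real variable $r$, and $\Psi_z'(0)=\bar\partial q(z)$. For $z\in K_\rho$ it is bounded by one on $[-\rho,\rho]$. Lemma~\ref{lem:uni}(a) gives
\begin{equation}\label{eq:global}
\norm{\bar\partial q}_{K_\rho}\leq d/\rho.
\end{equation}

\emph{Step 2: an interior bound.} Suppose $z+h\cD\subset K$. For $\abs r\leq h$, the integral defining $\Psi_z(r)$ vanishes when $q$ is replaced by $f$. Hence $\abs{\Psi_z}\leq\eta$ on $[-h,h]$. Since $h\leq\rho n/(25d)$, Lemma~\ref{lem:uni}(d) shows that the degree-$n$ Taylor polynomial of $\Psi_z$ is bounded there by $\eta+\ee^{-2n}\leq2\eta$. Lemma~\ref{lem:uni}(a), applied to this Taylor polynomial, gives
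\begin{equation}\label{eq:interior}
\abs{\bar\partial q(z)}\leq2n\eta/h\qquad\text{whenever }z+h\cD\subset K.
\end{equation}

\emph{Step 3: extrapolation along rays.} Fix $z\in K_h$ and consider the polynomial
\[
P(t)=\frac\rho d\,\bar\partial q\bigl(z+t(z-z_\circ)\bigr)
\]
in the real variable $t$. We have $\abs{z-z_\circ}\leq2$ and $h\leq\rho/2$, so \eqref{eq:global} gives $\abs P\leq1$ on $[-\rho/4,\rho/4]$. By Lemma~\ref{lem:uni}(d), the degree-$n$ Taylor polynomial $P_n$ is within $\eta$ of $P$ for $\abs t\leq t_1:=\rho n/(100d)$.

Put $\lambda=h/\rho$ and $K'=K-z_\circ$. Since $h\cD\subset\lambda K'$, convexity gives $z-z_\circ\in(1+\lambda)K'$. For $-1\leq t\leq-2\lambda$ it follows that
\[
(1+t)(z-z_\circ)+h\cD\subset(1-\lambda)K'+\lambda K'=K',
\]
so \eqref{eq:interior} applies at the point $z+t(z-z_\circ)$. Now $2\lambda=\theta t_1$ with $\theta=\gamma^2/32$. On $[-t_1,-\theta t_1]$ we therefore have
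\[
\abs{P_n}\leq\frac\rho d\cdot\frac{2n\eta}h+\eta\leq\frac\rho d\cdot\frac{3n\eta}h.
\]
The affine map from this interval to $[-1,1]$ sends $0$ to $1+2\theta/(1-\theta)\leq1+4\theta$. By Lemma~\ref{lem:uni}(b), extrapolating to $t=0$ costs a factor of at most $\ee^{n\sqrt{8\theta}}=\ee^{\gamma n/2}$. Since $P_n(0)=P(0)$,
\[
\abs{\bar\partial q(z)}\leq\frac{3n\eta}h\,\ee^{\gamma n/2}.
\]
The inequalities $n\leq\frac2{\ee\gamma}\ee^{\gamma n/2}$ and $\ee^{\gamma n}\leq\ee\,\eta^{-\gamma}$ finish the proof.
\end{proof}

\subsection{A bounded correction}

The plain Cauchy kernel would lose a factor $\log(1/\delta)$ in the next lemma. We avoid this by subtracting a nearby pole outside the domain, a classical device in rational approximation~\cite{Vitushkin}.

\begin{lemma}[Correction on a collar]\label{lem:correction}
Let $K$ have nonempty interior, let $f\in\cA(K)$, and let $q$ be smooth on $\C$. Suppose $\norm{q-f}_K\leq\xi$ and $\norm{\bar\partial q}_{K_{2\delta}}\leq\xi/\delta$. Then some $g$ holomorphic near $K_\delta$ satisfies $\norm{g-q}_{K_\delta}\leq C_1\xi$.
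\end{lemma}

\begin{proof}
Choose a smooth $\chi$ with values in $[0,1]$ and $\abs{\nabla\chi}\leq C/\delta$. We require that it be supported in the interior of $K$, and equal to one at the points of $K$ at distance at least $\delta$ from $\partial K$. Put
\[
\tilde q=q+\chi(f-q),\qquad
\varphi=\bar\partial\tilde q=(1-\chi)\bar\partial q+(f-q)\bar\partial\chi.
\]
Then $\abs{\tilde q-q}\leq\xi$. On $K_{2\delta}$, the function $\varphi$ is bounded by $C\xi/\delta$ and vanishes outside the collar $S=\{\sigma:\dist(\sigma,\partial K)\leq2\delta\}$.

For $\sigma\in S$, let $\sigma^*$ be a measurably chosen nearest point of $\partial K_{4\delta}$. Then $\abs{\sigma-\sigma^*}\leq6\delta$. Define
\[
u(z)=\frac1\pi\int_S\varphi(\sigma)\left(\frac1{z-\sigma}-\frac1{z-\sigma^*}\right)\dd^2\sigma.
\]
In the interior of $K_{2\delta}$, the second term is holomorphic and $\bar\partial u=\varphi$. Hence $g=\tilde q-u$ is holomorphic there.

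Let $z\in K_\delta$. Then $\abs{z-\sigma^*}\geq3\delta$, and so $\abs{z-\sigma}\leq3\abs{z-\sigma^*}$. The kernel therefore satisfies
\begin{equation}\label{eq:kernel}
\left\lvert\frac1{z-\sigma}-\frac1{z-\sigma^*}\right\rvert
\leq\min\left\{\frac2{\abs{z-\sigma}},\frac{18\delta}{\abs{z-\sigma}^2}\right\}.
\end{equation}
By convexity, the part of $\partial K$ in a disk of radius $r$ has length at most $2\pi r$. For $r\geq\delta$, a maximal $\delta$-separated subset of $\partial K\cap(z+(r+2\delta)\cD)$ thus has $\cO(r/\delta)$ points. The disks of radius $3\delta$ about these points cover $S\cap(z+r\cD)$, so this set has area $\cO(\delta r)$.

The region $\abs{z-\sigma}\leq\delta$ contributes $\cO(\delta)$ to the integral of \eqref{eq:kernel} over $S$. The annulus $2^j\delta<\abs{z-\sigma}\leq2^{j+1}\delta$ contributes $\cO(2^{-j}\delta)$. Summing over $j\geq0$ gives $\abs{u(z)}\leq C\xi$.
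\end{proof}

\begin{theorem}[Holomorphic extension]\label{thm:extension}
Under the assumptions of Lemma~\ref{lem:almost}, there is a function $g$, holomorphic near $K_\delta$, with
\[
\norm{g-q}_{K_\delta}\leq C_1\eta^{1-\gamma},
\qquad
\delta=\frac{\gamma^3\rho^2\lceil\log(1/\eta)\rceil}{38400\,d}.
\]
\end{theorem}

\begin{proof}
Here $\delta=\gamma h/6$, so $2\delta\leq h$. Lemma~\ref{lem:almost} supplies the hypothesis of Lemma~\ref{lem:correction} with $\xi=\eta^{1-\gamma}$.
\end{proof}

\section{Quantum algorithm and its optimality}\label{sec:algorithm}

We use three known algorithms.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item Given a block encoding of a matrix with singular value decomposition $V\Sigma W^\dagger$, and a real odd polynomial $P$ bounded by one on $[-1,1]$, QSVT block-encodes $VP(\Sigma)W^\dagger$ with $\deg P$ calls~\cite{GSLW}.
\item Given a block encoding of $G$ with $\norm{G^{-1}}\leq\Lambda$, and a circuit preparing $\ket y$, one can prepare the normalized state $G^{-1}\ket y$ to error $\eps$ with $\cO(\Lambda\log(1/\eps))$ calls to both~\cite{Costa}.
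\item If $p\in\C[z]$ and $\norm p_{\cD}\leq1$, then $p(A)$ has an exact block encoding that uses $\cO(\deg p)$ calls~\cite{GLS}.
\end{enumerate}

\subsection{Two-sided scaling and inversion}

Take $Z,b,c,F$ from Proposition~\ref{prop:quadrature}. Inverting $Z$ directly would give normalization $\cO(\kappa B)$. Following the idea of~\cite{DS}, we instead invert a scaled matrix. For $\lambda_b,\lambda_c>0$, define
\begin{gather*}
S_b=(\Id+\lambda_b^2bb^\dagger)^{1/2},\qquad
S_c=(\Id+\lambda_c^2cc^\dagger)^{1/2},\qquad
G=S_b^{-1}ZS_c^{-1},\\
u=\lambda_bS_b^{-1}b,\qquad v=\lambda_cS_c^{-1}c.
\end{gather*}

\begin{lemma}[Scaled inverse]\label{lem:scaled}
The matrix $G/3$ has an exact block encoding that uses one oracle call. Moreover $\norm u,\norm v\leq1$, and
\begin{equation}\label{eq:scaled}
v^\dagger G^{-1}u=\lambda_b\lambda_cF,
\qquad
\norm{G^{-1}}\leq\left\lVert\begin{pmatrix}\lambda_b\lambda_c\norm F&\lambda_c\sqrt\kappa\\\lambda_b\sqrt\kappa&\kappa\end{pmatrix}\right\rVert.
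\end{equation}
\end{lemma}

\begin{proof}
A linear combination of $\diag(\sigma_k)/2$ and $-A$, with weights $2/3$ and $1/3$, block-encodes $Z/3$. The factors $S_b^{-1}$ and $S_c^{-1}$ are known contractions, so they need no oracle call. Also $\norm u^2=\lambda_b^2\norm b^2/(1+\lambda_b^2\norm b^2)\leq1$, and similarly for $v$.

The identity in \eqref{eq:scaled} follows from $G^{-1}=S_cZ^{-1}S_b$. For the norm bound, let $E_b=(\lambda_bb\ \ \Id)$ and $E_c=(\lambda_cc\ \ \Id)$. Then $E_bE_b^\dagger=S_b^2$ and $E_cE_c^\dagger=S_c^2$, so $\norm{G^{-1}}=\norm{E_c^\dagger Z^{-1}E_b}$. The four blocks of the last matrix are bounded by \eqref{eq:three}.
\end{proof}

\begin{theorem}[Implementation on a convex enclosure]\label{thm:algorithm}
Let $0<\delta,\mu\leq1$ and $0<\eta\leq1/2$, and let $g$ be holomorphic near $K_\delta$. Suppose $\beta>0$ bounds $\norm{g(A)}$ for all contractions $A$ with $W(A)\subset K$. Let $B\geq\max\{\norm g_{K_\delta},2\beta\}$ and $\alpha=(1+\mu)\beta$. Then
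\begin{equation}
Q_K(g;\alpha,\eta\alpha)=\cO\!\left(\frac B{\mu^2\beta\delta}\log\frac1\eta\right).
\end{equation}
With $N=\cO(\delta^{-1}\log(B/(\mu\eta\beta\delta)))$, the circuit has $a+\log_2N+\cO(1)$ ancillas and uses $\cO(N+a)$ one- and two-qubit gates per call.
\end{theorem}

\begin{proof}
Define $\nu$ by $(1+\nu)^3=1+\mu$, so that $\mu/7\leq\nu\leq\mu/3$. Choose $m$ in Proposition~\ref{prop:quadrature} so that $\norm{BF-g(A)}\leq\min\{\nu,\eta/2\}\beta$. Then
\[
\norm F\leq\phi:=(1+\nu)\beta/B\leq1.
\]
Take $\lambda_b=\lambda_c=\lambda$ with $\lambda^2=\kappa/(\nu\phi^2)$. The matrix in \eqref{eq:scaled} is bounded entrywise by the positive rank-one matrix with diagonal $(\lambda^2\phi,\kappa/\phi)$. Hence
\[
\norm{G^{-1}}\leq\lambda^2\phi+\frac\kappa\phi=(1+\nu)\lambda^2\phi=\frac{4B}{\nu\beta\delta}=:\Lambda.
\]
The singular values of $G/3$ thus lie in $[x_0,1]$, where $x_0=1/(3\Lambda)$. Apply (A1) to $G^\dagger/3$ with the polynomial of Lemma~\ref{lem:inverse}. This block-encodes $G^{-1}/((1+\nu)\Lambda)$ to error $\eta/2$, using $\cO(\nu^{-1}\Lambda\log(1/\eta))$ calls.

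Now prepare $u$ before this circuit and unprepare $v$ after it, each with one flag qubit. By \eqref{eq:scaled}, the success block is within $\eta/2$ of
\[
\frac{\lambda^2F}{(1+\nu)\Lambda}=\frac{BF}{(1+\nu)^3\beta}=\frac{BF}\alpha.
\]
Adding the quadrature error gives the claim. The remaining operations are reflections, state preparations, and multiplexed rotations on the node register, which gives the gate count.
\end{proof}

An unbalanced scaling prepares the output state directly.

\begin{corollary}[Output-state preparation]\label{cor:state}
Let $0<\delta\leq1$ and $0<\eps\leq1/2$. Let $g$ be holomorphic near $K_\delta$ with $\norm g_{K_\delta}\leq B$, and suppose $\norm{g(A)\ket\psi}\geq\zeta>0$. The normalized state $g(A)\ket\psi$ can be prepared to error $\eps$, with heralded constant success probability, using
\[
\cO\!\left(\frac B{\delta\zeta}\log\frac1\eps\right)
\]
calls to the oracle and to the preparation of $\ket\psi$.
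\end{corollary}

\begin{proof}
Choose the quadrature error at most $\eps\zeta/8$. Then $\norm{F\ket\psi}\geq\zeta/(2B)$. By \eqref{eq:CP}, we also have $\norm F=\cO(1)$ and $\zeta=\cO(B)$. Take $\lambda_b=\sqrt\kappa$ and $\lambda_c=2\sqrt\kappa B/\zeta$. Then \eqref{eq:scaled} gives $\norm{G^{-1}}=\cO(\kappa B/\zeta)$.

Use (A2) to prepare the normalization of $x=G^{-1}u\ket\psi=\lambda_bS_cZ^{-1}b\ket\psi$ to error $\eps/100$. We have
\[
\norm x^2=\lambda_b^2\bigl(\norm{Z^{-1}b\ket\psi}^2+\lambda_c^2\norm{F\ket\psi}^2\bigr),
\qquad v^\dagger x=\lambda_b\lambda_cF\ket\psi.
\]
In the parentheses, the first term is at most $\kappa$ and the second is at least $\kappa$. On the ideal state, post-selecting on $v^\dagger$ therefore succeeds with probability at least $1/2$, and leaves a state proportional to $F\ket\psi$.
\end{proof}

Alternatively, amplitude amplification of Theorem~\ref{thm:algorithm} uses only $\cO(\beta/\zeta)$ preparations of $\ket\psi$, at the cost of a factor $\log(\beta/(\eps\zeta))$ in place of $\log(1/\eps)$.

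\begin{remark}[Inexact oracles]
Suppose the oracle encodes $\tilde A$ with $\norm{\tilde A-A}\leq\delta_A\leq\delta/2$. Both numerical ranges lie in $K_{\delta/2}$. The resolvent identity, Cauchy--Schwarz, and Lemma~\ref{lem:energy} on $\partial K_\delta$ give $\norm{g(\tilde A)-g(A)}\leq2B\delta_A/\delta$. One then runs the circuit for the enclosure $K_{\delta/2}\cap\cD$ and the width $\delta/2$, with $\beta$ replaced by a bound valid on that enclosure.
\end{remark}

\subsection{Scalar lower bounds}

For $z\in\cD$ and $y_0=\pm\sqrt{1-\abs z^2}$, the unitary
\begin{equation}\label{eq:Uz}
U_z=\begin{pmatrix}z&-y_0\\y_0&\bar z\end{pmatrix}
\end{equation}
is an oracle for the scalar $z$. The next lemma is the polynomial method~\cite{Beals} in this setting.

\begin{lemma}[Degree bound]\label{lem:polymethod}
One has $D_K(f;\alpha,\eps)\leq Q_K(f;\alpha,\eps)$.
\end{lemma}

\begin{proof}
Run a circuit with $d$ calls on $U_z$. Then $\alpha Y$ is a polynomial of degree at most $d$ in $x,y,y_0$. For both signs of $y_0$, it is bounded by $\alpha$ on $\cD$ and is $\eps$-close to $f$ on $K$. Averaging over the sign removes the odd powers of $y_0$. Substituting $y_0^2=1-x^2-y^2$ gives an admissible $q$.
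\end{proof}

If $f$ exceeds the normalization just outside $K$, an approximant must separate from $f$ over a short distance. Doing so at high precision requires large degree.

\begin{proposition}[Precision lower bound]\label{prop:lower}
Let $f$ be entire. Let $z_1\in\C$, $\abs v=1$, $r,\tau>0$, and $\Xi\geq2$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.1em]
\item $z_1+tv\in\cD$ for $-r\leq t\leq r$, and $z_1+tv\in K$ for $-2\tau\leq t\leq-\tau$;
\item $\abs{f(z_1)}\geq2\alpha$, and $\abs f\leq\Xi\alpha$ on $z_1+24\tau\cD$.
\end{enumerate}
Then, for $0<\eta\leq\Xi^{-9}$,
\[
Q_K(f;\alpha,\eta\alpha)\geq D_K(f;\alpha,\eta\alpha)\geq\frac r{216\,\tau}\log\frac1\eta.
\]
\end{proposition}

\begin{proof}
Let $q$ be admissible of degree $d$. The function $H(t)=(q-f)(z_1+tv)/\alpha$ of real $t$ extends to an entire function. It satisfies $\abs{H(0)}\geq1$, and $\abs H\leq\eta$ on $[-2\tau,-\tau]$. By Lemma~\ref{lem:uni}(c), $\abs H\leq\ee^{24\tau d/r}+\Xi$ for $\abs t\leq24\tau$.

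Put $n=\lfloor\log_6(1/(2\eta))\rfloor$. Since $\eta\leq2^{-9}$, we have $n-1\geq\log_6(1/(72\eta))\geq\frac19\log_2(1/\eta)$. Thus $2^{n-1}\geq\eta^{-1/9}\geq\Xi$. If $\ee^{24\tau d/r}\leq2^{n-1}$, Lemma~\ref{lem:edge} would give $\abs{H(0)}<1$. Hence $\ee^{24\tau d/r}>\eta^{-1/9}$.
\end{proof}

\subsection{Scalar--matrix equivalence}

\begin{theorem}[Bounded degree characterizes query complexity]\label{thm:main}
Let $K$ be $\rho$-regular, $f\in\cA(K)$, $\alpha\geq3\norm f_K$ with $\alpha>0$, and $0<\gamma,\eta\leq1/2$. Then $D_K(f;\alpha,\eta\alpha)\leq Q_K(f;\alpha,\eta\alpha)$, and
\begin{equation}\label{eq:main}
Q_K\bigl(f;\alpha,C\eta^{1-\gamma}\alpha\bigr)\leq\frac{C\log(12/\rho)}{\gamma^4\rho^2}\,D_K(f;\alpha,\eta\alpha).
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:polymethod}. For the second, scale so that $\alpha=1$, and let $q$ be admissible of least degree $d$. Put $\xi=\eta^{1-\gamma}$ and $L=\log(1/\eta)$.

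We may assume $(C_1+1)\xi\leq1/100$. Otherwise, for $C$ large enough, the block $Y=0$ already meets the error bound. If $d=0$, the constant $q$ needs no query. So let $d\geq1$.

\emph{Case 1: $\gamma L\geq d\log(12/\rho)$.} Let $p$ be the degree-$d$ Taylor polynomial of $f$ at $z_\circ$. On each circle about $z_\circ$ of radius at most $\rho$, the function $q$ has only frequencies of modulus at most $d$. Hence $q-p$ is the $d$th Fourier partial sum of $q-f$ on that circle, and
\[
\abs{q-p}\leq(2d+1)\eta\leq3^d\eta\qquad\text{on }z_\circ+\rho\cD.
\]
Lemma~\ref{lem:uni}(b), applied along lines through $z_\circ$, gives $\norm{q-p}_{\cD}\leq(12/\rho)^d\eta\leq\xi$. The polynomial $p/(1+\xi)$ is therefore bounded by one on $\cD$ and is $3\xi$-close to $f$ on $K$. By (A3) it can be implemented with $\cO(d)$ calls. By \eqref{eq:CP} the error is $\cO(\xi)$.

\emph{Case 2: $\gamma L<d\log(12/\rho)$.} Put $d'=\max\{d,\lceil L\rceil\}\leq2\gamma^{-1}d\log(12/\rho)$. Theorem~\ref{thm:extension}, with $d'$ in place of $d$, gives $g$ and $\delta$ such that
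\[
\norm g_{K_\delta}\leq2,\qquad
\norm{g-f}_K\leq(C_1+1)\xi,\qquad
\frac L\delta=\cO\!\left(\frac{d'}{\gamma^3\rho^2}\right).
\]
By \eqref{eq:CP}, $\norm{g(A)}\leq(1+\sqrt2)(\frac13+\frac1{100})\leq\frac56$. Apply Theorem~\ref{thm:algorithm} with $\beta=5/6$, $\mu=1/5$, and $B=2$. It block-encodes $g(A)$ with normalization one and error $\eta$, using $\cO(L/\delta)$ calls. Finally, $\norm{g(A)-f(A)}=\cO(\xi)$ by \eqref{eq:CP}.
\end{proof}

Lemma~\ref{lem:polymethod} uses only $1\times1$ inputs. So a circuit that works for the scalars in $K$ yields one for all contractions with $W(A)\subset K$, defective ones included. The query count grows by a constant factor, and a fraction $1-\gamma$ of the correct digits is kept.

For $\eta\leq\ee^{-2}$, the choice $\gamma=1/\log(1/\eta)$ gives error $\cO(\eta\alpha)$ at a cost factor $\cO_\rho(\log^4(1/\eta))$. Under a numerical-radius promise, neither loss occurs. The proof is in Appendix~\ref{app:disk}.

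\begin{theorem}[Equivalence on centered disks]\label{thm:disk}
Let $K=s\cD$ with $0<s\leq1$, let $f\in\cA(K)$, and let $0<\eps\leq\alpha/100$. Then
\[
Q_K(f;3\alpha,11\eps)=\cO_s\bigl(D_K(f;\alpha,\eps)\bigr).
\]
\end{theorem}

\subsection{Polynomials and the Markov factor}

Let $K$ have positive diameter and let $d\geq1$. A suitably scaled monomial shows that $M_d(K)\geq d$. Iterating the definition gives $\norm{p^{(j)}}_K\leq M_d(K)^j\norm p_K$. Taylor's formula then yields the standard estimate~\cite{Plesniak}
\begin{equation}\label{eq:growth}
\norm p_{K_t}\leq\ee^{tM_d(K)}\norm p_K,\qquad\deg p\leq d.
\end{equation}

\begin{theorem}[Optimal polynomial transformation]\label{thm:poly}
Write $M=M_d(K)$, and let $\mathcal P$ be the set of $p\in\C[z]$ with $\deg p\leq d$ and $\norm p_K\leq1$. Let $0<\eps\leq1/2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.1em]
\item Every $p\in\mathcal P$ satisfies $Q_K(p;3,\eps)=\cO(M\log(1/\eps))$. If $\norm{p(A)\ket\psi}\geq\zeta$, the normalized output can be prepared to error $\eps$ with $\cO(M\zeta^{-1}\log(1/\eps))$ calls.
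\item If $K$ is $\rho$-regular, $d\geq24/\rho^2$, and $\eps\leq\eps_0(\rho)$, then some $p\in\mathcal P$ satisfies $Q_K(p;3,\eps)=\Omega(\rho^2M\log(1/\eps))$.
\item If $K$ contains a disk of radius $\rho$ and $0<\zeta\leq\rho/16$, then for some $p\in\mathcal P$ the state-preparation task in \textup{(a)} requires $\Omega(M/\zeta)$ calls at error $1/10$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\delta=1/M$, so that $\norm p_{K_\delta}\leq\ee$ by \eqref{eq:growth}. Apply Theorem~\ref{thm:algorithm} with $\beta=5/2$, $\mu=1/5$, and $B=5$. The second claim is Corollary~\ref{cor:state}.

For the lower bounds, fix $p_0\in\mathcal P$ and $z_0\in K$ with $\abs{p_0'(z_0)}=M$.

(b) Put $t_0=6/M\leq\rho$. By Cauchy's estimate, some $z_1\in K_{t_0}$ has $\abs{p_0(z_1)}\geq6$. This point lies outside $K$, so $\ell_1:=\abs{z_1-z_\circ}\in[\rho,2]$. Let $v=(z_1-z_\circ)/\ell_1$.

Since $K_{t_0}-z_\circ\subset(1+t_0/\rho)(K-z_\circ)$, we have $z_1-tv\in K$ for $\ell_1t_0/\rho\leq t\leq\ell_1$. Set $\tau=2t_0/\rho=12/(\rho M)$. This range of $t$ contains $[\tau,2\tau]$, because $M\geq d\geq24/\rho^2$. By \eqref{eq:growth}, $\abs{p_0}\leq\ee^{6+288/\rho}$ on $z_1+24\tau\cD$. Now apply Proposition~\ref{prop:lower} with $r=\rho$, $\alpha=3$, and $\Xi=\ee^{6+288/\rho}$.

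(c) Contract the given disk toward $z_0$ by the ratio $1/(8M)$. The result is a disk in $K$ of radius $\rho/(8M)$, lying within $1/(4M)$ of $z_0$. Since $\norm{p_0''}_K\leq M^2$, we have $\abs{p_0'-p_0'(z_0)}\leq M/4$ on it.

Choose $w_0,w_1$ in this disk with $\abs{w_0}=\abs{w_1}$ and $\abs{w_0-w_1}=4\zeta/M$. Then $p=(p_0-p_0(w_0))/2$ belongs to $\mathcal P$, vanishes at $w_0$, and satisfies $\abs{p(w_1)}\geq3\zeta/2$.

Let $\ket\psi=(\ket0+\ket1)/\sqrt2$. The matrices $\diag(w_0,w_1)$ and $\diag(w_1,w_0)$ give orthogonal outputs, each of norm at least $\zeta$. Their oracles built from \eqref{eq:Uz} differ in norm by $4\zeta/M$, since $w_0$ and $w_1$ have the same modulus. Each call therefore increases the distance between the two computations by at most $4\zeta/M$~\cite{BBBV}. The final distance must be $\Omega(1)$.
\end{proof}

\begin{remark}[Normalization close to two]
All results above use only \eqref{eq:CP}. The recent proofs of Crouzeix's conjecture~\cite{Jin,LS} allow $\beta=2$ in part (a). This gives normalization $2+\mu$ with $\cO(\mu^{-2}M\log(1/\eps))$ calls. No universal constant below two is possible, as $p(z)=z$ and $A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ show.
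\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Smooth enclosures and polygons}

Three classical estimates make Theorem~\ref{thm:poly} explicit.
\begin{itemize}[leftmargin=2.1em]
\item Every point of $K$ is an endpoint of a segment in $K$ of length at least $\diam K/2$. Markov's inequality on that segment gives $M_d(K)\leq4d^2/\diam K$. This recovers the query bound of~\cite{NT}.
\item Suppose every boundary point lies on a disk of radius $r$ contained in $K$, as holds for some $r>0$ when $\partial K$ is $C^2$. Bernstein's inequality for disks gives $d\leq M_d(K)\leq d/r$.
\item For a convex polygon with smallest interior angle $\omega$, Szeg\H{o}'s extension of Markov's inequality gives $M_d(K)=\Theta_K(d^{2-\omega/\pi})$~\cite{Szego}.
\end{itemize}
For example, the optimal cost on a fixed rectangle in the open unit disk is $\Theta(d^{3/2}\log(1/\eps))$.

\subsection{Matrix powers under a numerical-radius bound}

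\begin{corollary}[Tradeoff for powers]\label{cor:powers}
Fix $0<s<1$, and let $K=s\cD$ and $p(z)=(z/s)^d$. If $\alpha\geq3$, $\log(2\alpha)\leq(1-s)d/4$, and $0<\eps\leq1/2$, then
\[
Q_K(p;\alpha,\eps)=\Theta_s\!\left(d\,\frac{\log(\alpha/\eps)}{\log\alpha}\right).
\]
\end{corollary}

\begin{proof}
For the upper bound, take $\delta=s\log(\alpha)/d$, so that $\norm p_{K_\delta}\leq\alpha$. Apply Theorem~\ref{thm:algorithm} with $\beta=5\alpha/6$, $\mu=1/5$, and $B=2\alpha$.

Any admissible $q$ has a nonzero $d$th Fourier coefficient on $\abs z=s$, so $Q_K\geq d$. This proves the lower bound when $\eps/\alpha>(2\alpha)^{-225}$. Otherwise, put
\[
\tau=s\bigl((2\alpha)^{1/d}-1\bigr)\leq\frac{2s\log(2\alpha)}d\leq\frac{s(1-s)}2.
\]
Apply Proposition~\ref{prop:lower} with $z_1=s+\tau$, $v=1$, $r=(1-s)/2$, and $\Xi=(2\alpha)^{25}$.
\end{proof}

At constant normalization the cost is $\Theta_s(d\log(1/\eps))$. At exponentially large normalization and moderate precision it falls to $\Theta_s(d)$, the cost of unscaled Weyl LCHM.

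\subsection{Upwind transport}

A benchmark in~\cite{NT} is $p(z)=(1-2z)^d$ on $K=\{\abs{z-1/2}\leq1/2\}$. Here $\norm p_K=1$, while $\norm p_{\cD}=3^d$.

\begin{corollary}[Transport complexity]
For $d\geq3$ and sufficiently small $\eps$, one has $Q_K(p;3,\eps)=\Theta(d\log(1/\eps))$.
\end{corollary}

\begin{proof}
The upper bound follows from $M_d(K)=2d$. For the lower bound, define $\tau$ by $(1+2\tau)^d=6$. Apply Proposition~\ref{prop:lower} with $z_1=-\tau$, $v=-1$, $r=1/2$, and $\Xi=6^{25}$.
\end{proof}

\subsection{Exponential and fractional dynamics}

Let $K$ be the right half of $\cD$, and let $E_\vartheta(z)=\sum_{k\geq0}z^k/\Gamma(1+\vartheta k)$ be the Mittag-Leffler function. The matrix $E_\vartheta(-tA)$ solves the Caputo equation of order $\vartheta$ at time $t^{1/\vartheta}$.

\begin{corollary}[Fractional propagator]
Fix $0<\vartheta\leq1$ and let $f(z)=E_\vartheta(-tz)$. For sufficiently large $t$ and sufficiently small $\eps$,
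\[
Q_K(f;2,\eps)=\Theta_\vartheta\bigl(t\log(1/\eps)\bigr).
\]
\end{corollary}

\begin{proof}
By Pollard's theorem~\cite{Pollard}, $E_\vartheta(-w)=\int_0^\infty\ee^{-xw}\dd\pi_\vartheta(x)$ for a probability measure $\pi_\vartheta$. Its moments are $k!/\Gamma(1+\vartheta k)$, so the formula holds for all complex $w$. It follows that $\norm{f(A)}\leq1$ and $\abs{E_\vartheta(-w)}\leq E_\vartheta(-\RePart w)$. With $\delta=1/(2t)$ we get $\norm f_{K_\delta}\leq E_\vartheta(1/2)<3$. Theorem~\ref{thm:algorithm} with $\beta=\mu=1$ and $B=3$ gives the upper bound.

For the lower bound, choose $x_0>0$ with $E_\vartheta(x_0)=4$, and put $\tau=x_0/t$. For $t\geq2x_0$, apply Proposition~\ref{prop:lower} with $z_1=-\tau$, $v=-1$, $r=1/2$, and $\Xi=E_\vartheta(25x_0)$.
\end{proof}

For $\vartheta=1$, the upper bound is due to Low and Somma~\cite{LowSomma}, and related lower bounds for bounded approximations of the exponential appear in~\cite{TangTian}. For $\vartheta<1$, the corollary removes a factor $\log^{1-\vartheta}(1/\eps)$ from the bound in~\cite{NT} that is linear in $t$.

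\section{Comparison with earlier methods}

\paragraph{This work vs.\ Weyl LCHM.}
The lower bounds in~\cite{WLCL} treat depth and normalization separately, over all contractions. Theorem~\ref{thm:poly}(c) shows that their product is also necessary. Once a smaller enclosure is known, the disk normalization can be exponentially suboptimal. The Faber--Weyl variant uses $K$ to choose a polynomial, but still normalizes it on a disk.

For a contraction with numerical radius $s<1$, rescaled Weyl LCHM prepares $A^d\ket\psi$ with $\widetilde\cO(d^2s^{d-1}/\zeta)$ calls, where $\zeta=\norm{A^d\ket\psi}$. Theorem~\ref{thm:poly}(a) needs $\cO(ds^{d-1}\zeta^{-1}\log(1/\eps))$ calls. In particular, it saves a factor of $d$ on the weighted shifts of~\cite[Appendix~A]{WLCL}.

\paragraph{This work vs.\ norm-tight and preconditioned inversion.}
Reference~\cite{NT} places its nodes on a conformal level curve and derives an energy estimate from Faber polynomials. We use a parallel curve and the double-layer kernel. This needs no conformal map and applies to any function holomorphic on $K_\delta$, which is the form that Theorem~\ref{thm:extension} requires. Our scaling is the one of~\cite{DS}, adapted to general vectors $b$ and $c$. Theorem~\ref{thm:algorithm} is thus a refinement of these two constructions. The characterization in Theorem~\ref{thm:main} and the shape-dependent lower bounds are the main additions.

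\paragraph{This work vs.\ Faber history states.}
Low and Su~\cite{QEP} prepare transformed states at a cost linear in the degree, multiplied by bounds on the derivatives of Faber polynomials and on shifted partial sums. This can already be nearly linear on favorable domains. Our bounds depend only on $K$ and $\norm p_K$, give a block encoding as well as a state, and come with matching lower bounds.

\paragraph{This work vs.\ generalized LCHS.}
Ni and Ying~\cite{NY} also transfer nonholomorphic scalar approximations to matrices. Their transfer is in the Wiener norm, which can exceed the supremum norm by a factor that grows with the bandwidth. Theorem~\ref{thm:main} needs only supremum norms. These are the norms that the polynomial method controls, which is why the upper and lower bounds meet.

\section{Conclusion and open questions}\label{sec:conclusion}

On a convex body inside the open unit disk, QET of non-normal matrices reduces to bounded polynomial approximation of a scalar function. An approximant of degree $d$ and error $\eta$ yields a holomorphic function on a neighborhood of width about $\log(1/\eta)/d$. One scaled inversion then implements that function with $\cO(d)$ calls. For polynomial targets, the worst-case cost is the Markov factor times the number of digits.

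The results have three limitations. First, the constant in Theorem~\ref{thm:main} depends on $\rho$, and the theorem does not cover general sets that touch the unit circle. For $K=\cD$, the exact algorithms of~\cite{WLCL,GLS} have no precision factor and remain preferable. Second, we do not know whether $\gamma=0$ is possible for sets with corners. Third, the optimality claims concern queries. Without structure in the quadrature data, the circuit has $\widetilde\cO(\delta^{-2})$ other gates, and we have not analyzed the classical cost of finding $q$ and $g$.

\appendix

\section{Univariate polynomial estimates}

Here $T_d$ is the Chebyshev polynomial of the first kind.

\begin{lemma}[Bounded polynomials on an interval]\label{lem:uni}
Let $P$ be a complex polynomial of degree at most $d$, where $d\geq1$, with $\abs P\leq1$ on $[-r,r]$. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.1em]
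\item $\abs{P'(0)}\leq d/r$.
\item For $x\geq1$, $\abs{P(\pm rx)}\leq T_d(x)\leq\min\{(2x)^d,\ee^{d\sqrt{2(x-1)}}\}$.
\item For $t\in\C$, $\abs{P(t)}\leq\ee^{d\abs t/r}$.
\item For $n\geq1$, the degree-$n$ Taylor polynomial $P_n$ at zero satisfies $\abs{P(t)-P_n(t)}\leq\ee^{-2n}$ whenever $\abs t\leq rn/(25d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the inequalities of Bernstein and Chebyshev~\cite{BE}. They extend to complex coefficients by multiplying by a phase and taking the real part. The bounds on $T_d$ follow from $T_d(\cosh y)=\cosh(dy)\leq\ee^{dy}$, together with $\ee^y\leq2\cosh y$ and $\cosh y\geq1+y^2/2$.

For (c), scale so that $r=1$. The point $t$ lies in the closed ellipse with foci $\pm1$ and semi-minor axis $\abs t$. Bernstein's ellipse inequality bounds $P$ there by $(\abs t+\sqrt{1+\abs t^2})^d\leq\ee^{d\abs t}$.

For (d), part (c) gives $\abs P\leq\ee^n$ on the disk of radius $rn/d$. Cauchy's estimates bound the tail by $\ee^n\sum_{k>n}25^{-k}\leq\ee^{-2n}$.
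\end{proof}

\begin{lemma}[Extrapolation past an endpoint]\label{lem:edge}
Let $n\geq1$ be an integer, and let $H$ be holomorphic near $24\tau\cD$. If $\abs H\leq2^n$ on this disk and $\abs H\leq6^{-n}/2$ on $[-2\tau,-\tau]$, then $\abs{H(0)}<1$.
\end{lemma}

\begin{proof}
On $2\tau\cD$, the degree-$n$ Taylor polynomial $H_n$ differs from $H$ by at most $2^n\sum_{k>n}12^{-k}=6^{-n}/11$. So $\abs{H_n}<6^{-n}$ on $[-2\tau,-\tau]$. Lemma~\ref{lem:uni}(b) gives $\abs{H(0)}=\abs{H_n(0)}<6^{-n}T_n(3)\leq1$.
\end{proof}

\begin{lemma}[Inversion with nearly tight normalization]\label{lem:inverse}
Let $0<x_0,\eta\leq1/2$ and $0<\nu\leq1$. There is a real odd polynomial $P$ of degree $\cO(\nu^{-1}x_0^{-1}\log(1/\eta))$, bounded by one on $[-1,1]$, with
\[
\left\lvert P(x)-\frac{x_0}{(1+\nu)x}\right\rvert\leq\frac\eta2\qquad\text{for }x_0\leq x\leq1.
\]
\end{lemma}

\begin{proof}
Put $\xi=\eta/18$. By~\cite[Corollary~67]{GSLW}, there is a real odd $P_1$ of degree $\cO(x_0^{-1}\log(1/\xi))$ that is bounded by one on $[-1,1]$ and is $\xi$-close to $x_0/(4x)$ on $[x_0/2,1]$.

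The rectangle approximation of~\cite[Lemma~29]{GSLW}, squared and subtracted from one, gives an even $P_2$ of degree $\cO(\nu^{-1}x_0^{-1}\log(1/\xi))$. It takes values in $[0,1]$ on $[-1,1]$, is at most $\xi$ for $\abs x\leq x_0/(1+\nu)$, and is at least $1-\xi$ on $[x_0,1]$. Set
\[
P=\frac{4P_1P_2}{(1+\nu)(1+4\xi)}.
\]
For $x_0/(1+\nu)\leq\abs x\leq1$ we have $4\abs{P_1}/(1+\nu)\leq1+4\xi$, so $\abs P\leq1$. For smaller $\abs x$ we have $\abs P\leq4\xi$. On $[x_0,1]$, the factor $4P_1/(1+\nu)$ is within $4\xi$ of the target, and $P_2/(1+4\xi)\in[1-5\xi,1]$. The error is therefore at most $9\xi$.
\end{proof}

\section{Proof of the equivalence on centered disks}\label{app:disk}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Scale so that $\alpha=1$, and let $q$ be admissible of least degree $d$. The case $d=0$ is immediate, so assume $d\geq1$.

Let $V$ be the de la Vall\'ee Poussin mean in the angular variable. It fixes the frequencies of modulus at most $d$, removes those of modulus at least $2d$, and has norm at most three on each circle. Then $Vq=q$, and $p=Vf$ is a polynomial in $z$ of degree less than $2d$. Hence
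\[
\norm{p-q}_K\leq3\eps,\qquad\norm{p-f}_K\leq4\eps,\qquad\norm p_K\leq1.03.
\]
By \eqref{eq:CP}, $\norm{p(A)-f(A)}\leq10\eps$ and $\norm{p(A)}\leq5/2$. It remains to block-encode $p(A)$ with normalization three and error $\eps$.

Suppose first that $s=1$ or $3\eps(2/s)^{2d}\leq1$. Lemma~\ref{lem:uni}(b) along diameters gives $\norm{p-q}_{\cD}\leq1$. So $\norm p_{\cD}\leq2$, and (A3) implements $p(A)/3$ with $\cO(d)$ calls.

Otherwise $s<1$ and $\log(1/\eps)=\cO_s(d)$. Put $n=\lfloor\log_6(1/(2\eps))\rfloor=\Theta(\log(1/\eps))$ and $\tau=c_sn/d$. Choose the constant $c_s>0$ so small that
\[
\tau\leq\min\{s,(1-s)/2\},\qquad
\ee^{48\tau d/(1-s)}\leq2^n,\qquad
\ee^{50\tau d/s}\leq2^n.
\]
For $\abs v=1$, consider the polynomial $H(t)=\frac13(q-p)((s+\tau+t)v)$ in real $t$, extended to complex $t$. It is bounded by $\eps\leq6^{-n}/2$ on $[-2\tau,-\tau]$.

On $24\tau\cD$, the $q$ term is at most $2^n$, by Lemma~\ref{lem:uni}(c) with $r=(1-s)/2$. The $p$ term is at most $1.03(1+25\tau/s)^{2d}\leq1.03\cdot2^n$, by the maximum principle applied to the reversed polynomial. Thus $\abs H\leq2^n$ on this disk, and Lemma~\ref{lem:edge} gives $\abs{H(0)}<1$.

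Since $v$ is arbitrary, $\norm p_{K_\tau}\leq4$. Theorem~\ref{thm:algorithm}, with $\delta=\tau$, $\beta=5/2$, $\mu=1/5$, and $B=5$, now uses $\cO(\tau^{-1}\log(1/\eps))=\cO_s(d)$ calls.
\end{proof}

\end{document}
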